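\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\E}{\mathbb E}
\newcommand{\Acal}{\mathcal A}\newcommand{\Hcal}{\mathcal H}
\DeclareMathOperator{\sig}{sig}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}\DeclareMathOperator{\argdet}{arg\,det}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

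\title[Sharp eigenvalue counting for periodic lattice operators]{Sharp eigenvalue counting for general periodic lattice operators, uniformly in the energy and the domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This work concerns Hermitian multilevel block Toeplitz band matrices, that is, periodic finite-range operators on $\Z^d$ truncated to a finite set. We show that the eigenvalue counting function differs from the volume times the integrated density of states by at most a constant times the number of boundary edges. The set is arbitrary, the estimate holds at every energy, and the constant depends only on the dimension, the block size and the range. In particular, band crossings, flat bands and degenerate critical levels are all admitted. The order of the error is optimal. The proof combines congruences of Hermitian forms over the field of rational functions with $L^2$-estimates for the $\bar\partial$-equation and Schatten class bounds. As applications, we obtain the optimal uniform rate of convergence to the integrated density of states along every F\o lner sequence, and a Szeg\H o formula with surface-order remainder for test functions of bounded variation.
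\end{abstract}

\maketitle

\section{Introduction}

By Szeg\H o's limit theorem, the eigenvalues of a large Hermitian Toeplitz matrix are distributed like the values of its symbol. On cubes one can be much more precise. Let
\[
B(\xi)=\sum_{|k|_\infty\le R}B_ke^{ik\cdot\xi},\qquad B_k\in\C^{m\times m},\quad B_{-k}=B_k^*,
\]
and set $T_\Omega(B)=(B_{x-y})_{x,y\in\Omega}$ for a finite set $\Omega\subset\Z^d$. Write $n_\Omega(\lambda)$ for the number of eigenvalues of $T_\Omega(B)$ not exceeding $\lambda$, and
\[
\nu(\lambda)=\int_{\T^d}\#\{\text{eigenvalues of $B(\xi)$ not exceeding }\lambda\}\,d\xi
\]
for the integrated density of states. Here and below, tori carry normalized Haar measure. Let $\partial\Omega$ be the set of nearest-neighbour edges with exactly one endpoint in $\Omega$. If $\Omega$ is a cube, then
\begin{equation}\label{main}
\sup_{\lambda\in\R}\big|n_\Omega(\lambda)-|\Omega|\,\nu(\lambda)\big|\le C\,|\partial\Omega|,
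\end{equation}
see \cite[Section 5]{LMV}. One might expect the shape of $\Omega$ to be irrelevant. The proof, however, uses that cubes tile the lattice, and it breaks down already for a ball.

The matrices $T_\Omega(B)$ occur in several fields. They are the multilevel block Toeplitz matrices of numerical analysis \cite{Til}, the finite-volume restrictions of operators on $\Z^d$-periodic graphs \cite{LMV}, and the F\o lner truncations used to approximate $L^2$-invariants \cite{DLMSY,LS}. The convergence $n_\Omega/|\Omega|\to\nu$ as $|\partial\Omega|/|\Omega|\to0$ is well understood, also in the supremum norm; see the survey \cite{SSV}. The closest quantitative result is due to Lenz, M\"uller \& Veseli\'c \cite[Theorem 2]{LMV}. Their constants are independent of the coefficients, and for a ball of radius $L$ they obtain the error $O(L^{d-1/2})$. Splitting the ball into dyadic cubes, as in Courant's work on Weyl's law \cite{Cou}, improves this to $O(L^{d-1}\log L)$, since every dyadic scale contributes one surface term.

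For differential operators on smooth domains, the corresponding logarithm was removed by Seeley \cite{See} and others through the propagation of waves, see \cite{Ivr}. A version of this method for semiclassical difference operators is developed in \cite{KRR}. It requires a non-degeneracy condition on the energy surface, which for systems is called microhyperbolicity. Critical levels can be treated only under additional hypotheses, see e.g.\ \cite{Zie}. A general periodic operator offers no such condition. Its bands may cross, touch or be flat, and its Fermi surfaces may be singular or have arbitrarily close sheets. Szeg\H o-type trace formulas \cite{Wid,Sob18} do reach the surface term for general smooth symbols, but their test functions are continuous. We therefore ask:
\[
\text{Is \eqref{main} true for every symbol $B$ and every finite set $\Omega$?}
\]
To our knowledge, this has remained open. We answer it in the affirmative.

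\medskip
\textbf{The sharp remainder estimate.} Our main result reads as follows.

\begin{theorem}[Uniform surface-order remainder]\label{th:main}
For all $d,m,R\in\mathbb N$ there is a constant $C=C(d,m,R)$ such that \eqref{main} holds for every Hermitian $m\times m$ trigonometric polynomial $B$ of degree at most $R$ and every finite set $\Omega\subset\Z^d$.
\end{theorem}

The order cannot be improved (Remark~\ref{rem:sharp}). The theorem gives the rate $O(|\partial\Omega|/|\Omega|)$ for the uniform approximation of $\nu$ along any F\o lner sequence. Further consequences are a trace formula for test functions of bounded variation and a version for generalized eigenvalue problems (Corollary~\ref{cor}).

\medskip
\textbf{Signatures modulo the boundary.} We view $n_\Omega(\lambda)$ as a signature. Convolution with a finitely supported kernel, and also its inverse, commutes with the cut-off to $\Omega$ up to rank $O(|\partial\Omega|)$. Hence the error in \eqref{main} changes only by a surface term under congruences of the symbol over the field of rational functions, however ill-conditioned they are. This rank calculus is standard for Toeplitz matrices \cite{Til}. In the continuum, a convolution is used in a similar way in \cite{KS} to pass between operators on a bounded domain, up to data in a boundary collar.

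\medskip
\textbf{Moving the Fermi surface.} Congruences reduce the problem to a scalar symbol, which we linearize in one variable as in Hermite's method of counting real roots. H\"ormander's $L^2$-estimate provides a frame in which the resulting pencil is well-conditioned away from a hypersurface, with constants independent of the distance between the roots. In this frame the roots can be moved at the cost of one surface term. Averaging over such motions produces a dissipative symbol that is singular only in codimension two, and for such symbols the contributions of the dyadic scales are summable.

\medskip
\textbf{Outline.} Section~\ref{sec:prelim} collects notation and elementary facts. In Section~\ref{sec:alg}, we establish the algebraic rules and reduce Theorem~\ref{th:main} to scalar symbols and regular sets. Section~\ref{sec:small} treats symbols with a small singular set, and Section~\ref{sec:roots} the motion of roots. The proof is completed in Section~\ref{sec:proof}, which also contains the applications.

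\section{Preliminaries}\label{sec:prelim}

We assume $d\ge2$ throughout. The case $d=1$ follows by applying the result for $d=2$ to $\Omega\times\{1,\dots,N\}$ and letting $N\to\infty$.

\subsection{Notation}
The letters $C,c>0$ denote constants and $K$ denotes exponents. They depend only on $d,m,R$ and may change from line to line. We write $\xi=(\xi_1,\xi')$.

A matrix function on $\T^d=(\R/2\pi\Z)^d$ is \emph{rational} if its entries are quotients of trigonometric polynomials. \emph{All trigonometric polynomials and rational functions below are tacitly required to have size and degree at most $C$.} This is preserved by boundedly many algebraic operations, and it implies no bound on the coefficients. Pointwise statements about rational functions are understood outside the zero set of a non-zero trigonometric polynomial. For $E\subset\T^d$, let $\Hcal(E)$ be the infimum of $\sum_j\ell_j^{d-1}$ over all coverings of $E$ by cubes of sides $\ell_j$.

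For a matrix $A$, we set $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/2i$. The operator norm is $\|A\|$ and the Schatten quasi-norms are $\|A\|_p$. Recall that $\|\cdot\|_p^p$ is subadditive for $p\le1$. The number of singular values of $A$ that are at least $\tau$ is $\mathfrak n(\tau,A)$. The signature $\sig M$ of a Hermitian matrix is the number of positive minus the number of negative eigenvalues.

\subsection{Accretive matrices}
We call $A$ \emph{accretive} if $\Re A>0$, and then put
\[
\kappa(A)=\sup_{u\ne0}\frac{|\Im u^*Au|}{\Re u^*Au}.
\]
Inverses, principal blocks $A_{11}$ and Schur complements $A/A_{11}$ of $A$ are accretive, with no larger $\kappa$. Let $\argdet A$ be the sum of the principal arguments of the eigenvalues. This is the continuous branch of the argument of the determinant on the convex cone of accretive matrices that vanishes on positive definite ones. By continuity, it is invariant under congruences $A\mapsto U^*AU$, and
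\[
\argdet A=\argdet A_{11}+\argdet(A/A_{11}).
\]
Taking for $A_{11}$ the compression to the kernel of $A-A'$, we find
\begin{equation}\label{rank}
|\argdet A-\argdet A'|\le\pi\rank(A-A'),\qquad |\sig M-\sig M'|\le2\rank(M-M'),
\end{equation}
where the second inequality is the min-max principle. For Hermitian $M$ we have $\argdet(1+iM)=\tr\arctan M$. If $M$ is invertible, then $\argdet A\to-\frac\pi2\sig M$ as $A\to-iM$.

\subsection{Polynomials of bounded degree}
The following two lemmas supply uniformity with respect to the coefficients.

\begin{lemma}[Comparison on cubes]\label{le:cube}
Let $u\neq0$ be a linear combination of functions $\xi^\alpha e^{ik\cdot\xi}$ with $|\alpha|,|k|\le C$, and let $Q$ be a cube of side $\ell\le2\pi$.
\begin{itemize}
\item[$(i)$] The supremum of $|u|$ over a fixed dilate of $Q$ is comparable to its supremum over any subcube of comparable size, and to its $L^p$-mean there for fixed $p>0$.
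\item[$(ii)$] There is a cube $G\subset Q$ of side $c\ell$ such that $|u|\ge c\sup_Q|u|$ on the complex $c\ell$-neighbourhood of $G$.
\item[$(iii)$] If $u$ is a trigonometric polynomial, then $\sup_Q|u|\ge c\ell^K\sup_{\T^d}|u|$.
\end{itemize}
\end{lemma}

\begin{proof}
The functions in question span a finite-dimensional space that is invariant under translation and differentiation. Hence $|\partial^\beta u(\xi_0)|\le C^{|\beta|+1}\max_{|\alpha|\le K}|\partial^\alpha u(\xi_0)|$ for all $\beta$ and $\xi_0$. Take $\xi_0\in Q$. After division by $\max_{|\alpha|\le K}\ell^{|\alpha|}|\partial^\alpha u(\xi_0)|$, the functions $u(\xi_0+\ell\,\cdot)$ form a normal family of entire functions whose limits are non-zero. All three claims follow by compactness.
\end{proof}

\begin{lemma}[Common sublevel sets]\label{le:content}
Let $g$ and $\Delta$ be trigonometric polynomials on $\T^d$ and $\T^{d-1}$. Suppose that $|g|\le C$, that $\sup_{\xi_1}|g(\xi_1,\xi')|\ge c$ for every $\xi'$, and that $\sup|\Delta|\ge c$. Then
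\[
\Hcal\big(\{\xi:|g(\xi)|\le\eta,\ |\Delta(\xi')|\le\eta\}\big)\le C\eta^{c}\qquad\text{for all }\eta>0.
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Split $\T^{d-1}$ into cubes of side $\ell$ comparable to $\eta^{1/K}$, such that $\eta\le\ell$ and $\sup_Q|\Delta|\ge2\eta$ on each of them. This is possible by Lemma~\ref{le:cube}$(iii)$.

If $Q$ meets $\{|\Delta|\le\eta\}$, then $\sup_Q|\partial_j\Delta|\ge c\ell^{-1}\sup_Q|\Delta|$ for some $j$. By Lemma~\ref{le:cube}$(ii)$, we get $|\partial_j\Delta/\Delta|\ge c/\ell$ on a subcube of side $c\ell$. On almost every line in direction $j$, this logarithmic derivative is, up to a bounded term, a sum of boundedly many simple fractions. So the inequality holds only on a set of measure $C\ell$, and there are at most $C\ell^{2-d}$ such cubes.

Above the centre of one of them, factorize $g$ as a polynomial in $e^{i\xi_1}$. This shows that $|g|\le C\ell$ only within distance $C\ell^{1/K}$ of boundedly many points. Thus $C\ell^{2-d}\ell^{1/K-1}$ cubes of side $\ell$ cover the set.
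\end{proof}

\section{Truncated rational symbols}\label{sec:alg}

In this section, we pass to a finite torus, where every rational symbol defines a matrix, and derive the rules for computing modulo the boundary. We then use them to simplify both the symbol and the set.

\subsection{Algebraic rules}
Let $\Omega\subset(\Z/L\Z)^d$, let $\chi$ be its indicator function, and $\chi^c=1-\chi$. For $\theta\in\T^d$, we identify a symbol $a$ with the Fourier multiplier on the finite torus given by its values on $\theta+\frac{2\pi}L\Z^d$. For rational $a$, this is defined for almost every $\theta$. We write $T(a)$ for the compression to $\Omega$ and $\E$ for the average over $\theta$. Note that $\E\tr(\chi a)=|\Omega|\int\tr a\,d\xi$.

For rational symbols $M=M^*$ and $a$ with $\Re a>0$, define
\[
\delta(M)=\E\sig T(M)-|\Omega|\int\sig M\,d\xi,\qquad
\Theta(a)=\E\argdet T(a)-|\Omega|\int\argdet a\,d\xi.
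\]
If $M$ is a trigonometric polynomial and $\Omega$ lies in a cube of side less than $L-C$, then $T(M)$ is unitarily equivalent to $T_\Omega(M)$. In that case $\delta(M)$ does not depend on $L$, and we also write $\delta_\Omega(M)$.

For matrices, $X\equiv Y$ means $\rank(X-Y)\le C|\partial\Omega|$. For numbers, $x\simeq y$ means $|x-y|\le C|\partial\Omega|$. A shift by a bounded vector commutes with $\chi$ modulo $\equiv$, and hence so does every trigonometric polynomial. Since $[a^{-1},\chi]=-a^{-1}[a,\chi]a^{-1}$, we obtain for all rational symbols
\begin{equation}\label{comm}
a\chi\equiv\chi a,\qquad T(ab)\equiv T(a)T(b).
\end{equation}

\begin{lemma}[Rules modulo the boundary]\label{le:rules}
Both $\delta$ and $\Theta$ are additive under direct sums. Moreover, $\delta$ vanishes on positive definite and on negative definite symbols, and $\Theta$ vanishes on positive definite ones. Further:
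\begin{itemize}
\item[$(i)$] $\delta(U^*MU)\simeq\delta(M)$ and $\Theta(U^*aU)\simeq\Theta(a)$ for invertible rational $U$;
\item[$(ii)$] $\delta(hM)\simeq\delta(M)$ and $\Theta(ha)\simeq\Theta(a)$ for scalar rational $h>0$;
\item[$(iii)$] $\Theta(a)\simeq\Theta(a_{11})+\Theta(a/a_{11})$;
\item[$(iv)$] $\Theta(a+E)\simeq\Theta(a)+\Theta(E^{-1}+a^{-1})$ for positive definite rational $E$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertions are clear. By \eqref{comm}, $T(U)T(U^{-1})\equiv1$, so $T(U)\equiv U'$ for an invertible matrix $U'$. Then $T(U^*MU)\equiv U'^*T(M)U'$, likewise for $a$, and $(i)$ follows from \eqref{rank}.

For $(ii)$, we use the solution of Hilbert's 17th problem with degree bounds \cite{LPR}: a non-negative real polynomial is a sum of squares of real rational functions, whose number and degrees are bounded in terms of its degree and the number of variables. In the variables $\tan(\xi_j/2)$, this gives $h=\sum_jh_j^2$. Choose anticommuting Hermitian unitary matrices $\gamma_j$. Then $U=\sum_jh_j\gamma_j$ satisfies $U^*U=h$, and we apply $(i)$ to $U\otimes1$ and a direct sum of copies of $M$ or $a$.

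Part $(iii)$ follows from \eqref{rank} and $T(a)/T(a_{11})\equiv T(a/a_{11})$. For $(iv)$, apply $(iii)$ to both diagonal blocks of the accretive symbol $\left(\begin{smallmatrix}a&1\\-1&E^{-1}\end{smallmatrix}\right)$.
\end{proof}

\subsection{Reduction to scalar symbols and regular sets}
We call $\Omega\subset(\Z/L\Z)^d$ \emph{regular} if, for every $1\le s\le L$, its boundary can be covered by $C(L/s)^{d-1}$ cubes of side $s$. In particular, $|\partial\Omega|\le CL^{d-1}$. A real trigonometric polynomial $g$ is \emph{normalized} if
\begin{itemize}
\item it is non-constant, and squarefree as a Laurent polynomial;
\item $\int_\T|g(\xi_1,\xi')|^2d\xi_1=1$ for every $\xi'$;
\item $|g|$ attains its maximum on $\{\xi_1=\pi\}$.
\end{itemize}
Sections~\ref{sec:small}--\ref{sec:proof} are devoted to the following special case.

\begin{proposition}[Normalized symbols on regular sets]\label{prop:key}
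If $g$ is normalized and $\Omega$ is regular, then $|\delta(g)|\le CL^{d-1}$.
\end{proposition}

To reach arbitrary sets, we use a simple lattice version of the decomposition of cycles into quasiminimizers, cf.\ \cite{You}.

\begin{lemma}[Removing a regular piece]\label{le:piece}
Let $\Omega\subset\Z^d$ be finite and non-empty. There is a finite set $F\ne\emptyset$, contained in $\Omega$ or disjoint from it, such that
\[
|\partial(\Omega\triangle F)|\le|\partial\Omega|-\tfrac12|\partial F|.
\]
Moreover, there is $s_0\geq1$ with $s_0^{d-1}\le C|\partial F|$ such that $F$ lies in a cube of side $2s_0+1$ and is regular in a torus of side $Cs_0$.
\end{lemma}

\begin{proof}
Let $x$ be an endpoint of an edge in $\partial\Omega$, let $s\in\mathbb N$, and $Q_s(x)=\{y:|y-x|_\infty\le s\}$. Write $F_s$ for either of the non-empty sets $Q_s(x)\cap\Omega$ and $Q_s(x)\setminus\Omega$. Call $F_s$ removable if $|\partial F_s\setminus\partial\Omega|\le\frac14|\partial F_s|$. The set $\Omega$ itself is removable. Choose a removable set $F$ whose radius $s_0$ is minimal among all centres. The displayed inequality holds because $\partial(\Omega\triangle F)=\partial\Omega\triangle\partial F$.

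For $s<s_0$, any centre $x$, and both choices of $F_s$, the isoperimetric inequality gives
\[
|F_s|^{1-1/d}\le|\partial F_s|\le4|\partial F_s\setminus\partial\Omega|\le4(|F_{s+1}|-|F_s|)\le Cs^{d-1}.
\]
Thus $|F_s|\ge cs^d$ for $s\le s_0$, and in particular $|\partial F|\ge cs_0^{d-1}$. By the relative isoperimetric inequality, $Q_s(x)$ contains at least $cs^{d-1}$ edges of $\partial\Omega$ if $s\le s_0$. By the last display, it contains at most $Cs^{d-1}$ of them if $s<s_0$. Hence there are at most $Cs_0^{d-1}$ edges of $\partial\Omega$ within distance $2s_0$ of $F$. A maximal $3s$-separated set of endpoints now shows that $\partial\Omega\cap\partial F$ is covered by $C(s_0/s)^{d-1}$ cubes of side $s$. The rest of $\partial F$ lies in the boundary of a cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Proposition~\ref{prop:key}]
\textit{Step 1: Signatures.} For all but finitely many $\lambda$, we have $\det(B-\lambda)\not\equiv0$ and
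\[
n_\Omega(\lambda)-|\Omega|\nu(\lambda)=-\tfrac12\delta_\Omega(B-\lambda).
\]
The left-hand side is right-continuous in $\lambda$. So it suffices to prove $\delta_\Omega(B)\simeq0$ whenever $\det B\not\equiv0$.

\textit{Step 2: Scalar symbols.} By Gaussian elimination, $B$ is congruent to a diagonal matrix of real rational functions. Multiplying each entry by the squared modulus of its denominator, we may assume that it is a trigonometric polynomial $g$. If the square of an irreducible Laurent polynomial $q$ divides $g$, then so does $|q|^2$, because $g$ is real. By Lemma~\ref{le:rules}$(i)$, it therefore suffices to treat a single squarefree $g$, which we may take non-constant.

Let $g$ have degree at most $N$. The lattice automorphism $k\mapsto(\sum_j(2N+1)^{j-1}k_j,k_2,\dots,k_d)$ changes $|\partial\Omega|$ by a bounded factor. After applying it, distinct frequencies of $g$ have distinct first coordinates, so $\int|g|^2d\xi_1$ is constant. Scaling $g$ and translating $\xi_1$ do not affect $\delta_\Omega(g)$. Thus we may assume that $g$ is normalized.

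\textit{Step 3: Regular sets.} Take $F$ from Lemma~\ref{le:piece}. The entries that couple $F$ to its complement form a matrix of rank at most $C|\partial F|$. Together with Proposition~\ref{prop:key}, this gives
\[
|\delta_\Omega(g)-\delta_{\Omega\triangle F}(g)|\le|\delta_F(g)|+C|\partial F|\le C\big(|\partial\Omega|-|\partial(\Omega\triangle F)|\big).
\]
We iterate until the set is empty, and sum these inequalities.
\end{proof}

From now on, $\Omega$ is regular, and $x\simeq y$ means $|x-y|\le CL^{d-1}$.

\section{Accretive symbols with a small singular set}\label{sec:small}

The goal of this section is to bound $\Theta(a)$ when $\kappa(a)$ is large only near a set of codimension two. The main tool is a commutator estimate. It is a several-variable relative of the Besov space estimates for rational functions in the theory of Hankel operators \cite[Chapter 6]{Pel}. For bounds like the one in its first step, see \cite{Sob14}.

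\begin{lemma}[Commutators with rational functions]\label{le:schatten}
For $p\in(0,1)$, there is a finite set $\mathcal E\subset\Z^d\setminus\{0\}$ such that every real rational function $h$ satisfies
\[
\E\|[h,\chi]\|_p^p\le C_pL^{d-1}\sum_{v\in\mathcal E}\int\sup_{s\in\R}|h(\xi+sv)|^p\,d\xi.
\]
\end{lemma}

\begin{proof}
All constants may depend on $p$.

\textit{Step 1: Bumps.} Call $\psi$ an $\ell$-bump if it is supported in a cube of side $C\ell$ and $|\partial^\alpha\psi|\le C_\alpha\ell^{-|\alpha|}$ for all $\alpha$. We claim that
\begin{equation}\label{bump}
\E\|[\psi,\chi]\|_p^p\le C(L\ell)^{d-1}.
\end{equation}
For $L\ell\le1$, this follows from $\E\|\psi\|_p^p=L^d\int|\psi|^p\le C(L\ell)^d$.

For $L\ell>1$, the kernel of $\psi$ is the periodization of a plane wave times $\ell^d\Psi(\ell(x-y))$, with $\Psi$ in a bounded set of Schwartz functions. Partition $\Z^d$, $L$-periodically, into boxes $J$ of side comparable to $1/\ell$. Consider the block of the unperiodized kernel on $J\times J'$, and let $j=1+\ell\dist(J,J')$. Expanding a smooth cut-off of this block in a Fourier series in $x$ writes it as a rapidly convergent sum of rank-one matrices. Hence its $\|\cdot\|_p^p$ is at most $C_Nj^{-N}$ for every $N$. The block contributes to the commutator only if $J$ is within distance $Cj/\ell$ of $\partial\Omega$. By regularity, there are at most $Cj^d(L\ell)^{d-1}$ such $J$ per period. Summation gives \eqref{bump}.

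\textit{Step 2: Decomposition into bumps.} Write $h=h_1/h_2$ and fix an integer $N>1/p$. Choose $\mathcal E$ such that $|\nabla^Nh|\le C\sum_{v\in\mathcal E}|\partial_v^Nh|$. For a dyadic cube $Q$ of side $\ell=\ell_Q$, let $G_Q\subset Q$ be the cube given by Lemma~\ref{le:cube}$(ii)$ for $h_2$. Let $\pi_Q$ be the Taylor polynomial of $h$ of degree $N-1$ at the centre of $G_Q$, and put
\[
\omega_Q=\ell^N\sup_{G_Q}|\nabla^Nh|.
\]
Then $|h_1-\pi_Qh_2|\le C\omega_Q\sup_Q|h_2|$ on $G_Q$, and hence on $5Q$ by Lemma~\ref{le:cube}$(i)$. If $Q'\subset5Q$ belongs to the next generation, it follows that $|\pi_Q-\pi_{Q'}|\le C(\omega_Q+\omega_{Q'})$ on $G_{Q'}$, and thus on $5Q$.

For each generation $k\ge k_0$, take a partition of unity by bumps $\varphi_Q$ supported in $2Q$, and set $h^{(k)}=\sum_Q\varphi_Q\pi_Q$. Then $h^{(k)}\to h$ wherever $h_2\ne0$, and
\[
h^{(k+1)}-h^{(k)}=\sum_{Q,Q'}\varphi_Q\varphi_{Q'}(\pi_{Q'}-\pi_Q).
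\]
Each term is $C(\omega_Q+\omega_{Q'})$ times an $\ell_Q$-bump. The function $h^{(k_0)}$ is a sum of boundedly many bumps with amplitudes at most $C(\int|h|^p)^{1/p}$, again by Lemma~\ref{le:cube}. So \eqref{bump} yields
\[
\E\|[h,\chi]\|_p^p\le CL^{d-1}\Big(\int|h|^p+\sum_Q\ell_Q^{d-1}\omega_Q^p\Big).
\]

Let $\varrho_v(\xi)$ be the minimum of $1$ and the distance from $0$ to the complex zeros of $s\mapsto h_2(\xi+sv)$. Then $\varrho_v\ge c\ell_Q$ on $G_Q$. Applying Lemma~\ref{le:cube}$(i)$ to $h_2^{N+1}\partial_v^Nh$, we also get $\omega_Q^p\le C\ell_Q^{Np-d}\sum_v\int_{G_Q}|\partial_v^Nh|^p$. Since $Np>1$, summing over the generations gives
\begin{equation}\label{lines}
\sum_Q\ell_Q^{d-1}\omega_Q^p\le C\sum_{v\in\mathcal E}\int\varrho_v^{Np-1}|\partial_v^Nh|^p\,d\xi.
\end{equation}

\textit{Step 3: Estimate on a line.} On the closed line $s\mapsto\xi+sv$, the function $h$ is rational in $z=e^{is}$. Suppose that its supremum $H$ there is finite, and let $z_j$ be its poles. Remove from the Riemann sphere the discs $U_j=\{|z-z_j|<\frac12|1-\bar z_jz|\}$, with the obvious reading if $z_j=\infty$. The maximum principle, applied to $h$ times the Blaschke factors on either side of the circle, shows that $|h|\le CH$ on the remaining set.

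Let $\eta_j=\big|1-|z_j|\big|$. If $\eta_j\le\frac1{10}$, then $\partial U_j$ has length at most $C\eta_j$ and distance at least $c|z-z_j|$ from each $z$ on the unit circle. The other discs stay at distance $c$ from the circle. Cauchy's formula in $\{\frac12<|z|<2\}\setminus\bigcup_jU_j$ therefore gives
\[
|\partial_s^Nh|\le CH\Big(1+\sum_{\eta_j\le1/10}\eta_j|z-z_j|^{-N-1}\Big).
\]
As $\varrho_v\le C|z-z_j|$, we obtain
\[
\int\varrho_v^{Np-1}|\partial_s^Nh|^p\,ds\le CH^p\Big(1+\sum_{\eta_j\le1/10}\int\eta_j^p|z-z_j|^{-1-p}ds\Big)\le CH^p.
\]
Inserting this in \eqref{lines} finishes the proof.
\end{proof}

\begin{proposition}[Small singular sets]\label{prop:small}
Let $a$ be an accretive rational symbol, $\gamma\in(0,1]$ and $\Lambda_0\ge1$. If $\Hcal(\{\kappa(a)>\Lambda\})\le C(\Lambda_0/\Lambda)^\gamma$ for all $\Lambda\ge1$, then $|\Theta(a)|\le C_\gamma\Lambda_0^{1/2}L^{d-1}$.
\end{proposition}

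\begin{proof}
By Lemma~\ref{le:rules}$(iii)$, we may assume that $a$ is scalar. By Lemma~\ref{le:rules}$(ii)$, we may divide by its real part. Thus $a=1+ih$ with $|h|\le\kappa(a)$. Put $p=\gamma/2$. The closed lines in direction $v$ that meet a cube of side $\ell$ fill a set of measure at most $C\ell^{d-1}$. So the hypothesis and Lemma~\ref{le:schatten} give $\E\|[h,\chi]\|_p^p\le C_\gamma\Lambda_0^pL^{d-1}$.

Recall that $\arctan x=\Re\int_1^\infty(x-iy)^{-1}dy$. If Hermitian matrices $M,M'$ differ by a rank-one matrix of norm $\sigma$, the resolvent identity yields
\[
\|\arctan M-\arctan M'\|_1\le\int_1^\infty\min\{2/y,\sigma/y^2\}\,dy\le2\sigma^p/p.
\]
Adding one eigenvalue of the difference at a time, we get the bound $\frac2p\|M-M'\|_p^p$ for arbitrary $M,M'$. We take $M=h$ and $M'=\chi h\chi+\chi^ch\chi^c$, whose difference has the same singular values as $[h,\chi]$. Since $\Theta(a)=\E\tr\chi(\arctan M'-\arctan M)$, the claim follows.
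\end{proof}

\section{Moving the roots of a linear pencil}\label{sec:roots}

Fix a normalized $g$, let $r$ be its exact degree in $\xi_1$, and put $n=2r$ and $t=\tan(\xi_1/2)$. Then
\[
f(t,\xi')=(1+t^2)^rg(\xi)
\]
is a real polynomial of degree $n$ in $t$ with bounded coefficients. Its leading coefficient $f_*=g(\pi,\cdot)$ satisfies $\sup|f_*|\ge1$. Since $g$ is squarefree, the discriminant $\disc f$ does not vanish identically. We denote the roots by $\rho_1,\dots,\rho_n$ and write $f'=\partial_tf$. In this section, we replace $g$ by a matrix pencil with the same roots and show that these roots can be moved.

\subsection{A uniformly conditioned frame}
Let $\Delta$ be a real trigonometric polynomial on $\T^{d-1}$ with $|\Delta|\le\frac12$. A possibly multivalued function on $\{\Delta\ne0\}$ is \emph{tame} if it and its derivatives up to order $d+1$ are bounded by $|\Delta|^{-K}$. Constant factors can be absorbed in such bounds by increasing $K$. If we multiply a single-valued tame function by a high power of $\Delta$ and extend by zero, we obtain a $C^{d+1}$-function of small norm.

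Let $\mathcal R$ be the set of quotients of real trigonometric polynomials on $\T^{d-1}$ by powers of $\Delta$. The point of the next lemma is that its constants do not deteriorate when roots are close to each other.

\begin{lemma}[Choice of frame]\label{le:frame}
There exist $\Delta$ as above, a point $\xi_0'$ with $|\Delta(\xi_0')|\ge c$, and polynomials $P_1,\dots,P_n\in\mathcal R[s]$ of degree less than $n$, with the following properties.
\begin{itemize}
\item[$(i)$] $\Delta$ is divisible by $f_*\disc f$, and $|\Delta|\le C|f_*|$.
\item[$(ii)$] The roots $\rho_j$, the matrix $\Phi=\big(P_k(\rho_j)/\sqrt{f'(\rho_j)}\big)_{j,k}$ and its inverse are tame.
\item[$(iii)$] $\Phi(\xi_0')$ is unitary.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1: Holomorphic functions on a covering.} Let $\Delta_0$ be a positive multiple of $f_*\disc f$ with $\max|\Delta_0|=\frac12$, attained at $\xi_0'$. We regard all functions as functions of $w=(e^{i\xi_2},\dots,e^{i\xi_d})$ and write $w_0$ for the base point. The supremum norm is multiplicative up to constants on trigonometric polynomials of bounded degree. Hence $|\Delta_0|\le C|f_*|$ and $|\rho_j|\le C/|\Delta_0|$ in a fixed complex neighbourhood of the torus. Set
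\[
X=\{w\in(\C\setminus\{0\})^{d-1}:\Delta_0(w)\ne0\},\qquad S=\{(w,s)\in X\times\C:f(s,w)=0\}.
\]
Then $S$ is a Stein manifold and an unramified covering of $X$. We give it the metric pulled back from $\C^{d-1}$.

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Hor} in its version for such manifolds \cite[Sections 4--5]{Dem}: if $\varphi$ is plurisubharmonic on $S$ and $v$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial u=v$ has a solution with
\[
\int_S|u|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int_S|v|^2e^{-\varphi},
\]
provided the right-hand side is finite.

On real polynomials of degree less than $n$, the expression $\sum_j|P(\rho_j)|^2/|f'(\rho_j)|$, evaluated at $w_0$, is the square of a Euclidean norm. Let $P^0$ be a unit vector for it. The covering is trivial over a ball $B(w_0,c)$. On its $j$-th sheet, let $u_0$ be a cut-off function in $w$, equal to $1$ near $w_0$, times the constant multiple of $\sqrt{f'(\rho_j)}$ that equals $P^0(\rho_j)$ at $w_0$. We solve $\bar\partial u=\bar\partial u_0$ with
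\[
\varphi=\log|f'|+2(d-1)\log|w-w_0|.
\]
Here $\int|\bar\partial u_0|^2e^{-\varphi}\le C$, because the factor $|f'|$ cancels. The singularity of $\varphi$ forces $u=0$ above $w_0$. Thus $P=u_0-u$ is holomorphic on $S$, agrees with $P^0$ above $w_0$, and satisfies $\int_S|P|^2|f'|^{-1}(1+|w|^2)^{-d-1}\le C$. The mean value inequality for $P/\sqrt{f'}$ gives
\begin{equation}\label{growth}
|P|^2/|f'|\le C(1+|w|)^K\min\{1,\dist(w,\C^{d-1}\setminus X)\}^{-2(d-1)}.
\end{equation}

\textit{Step 2: Rationality.} By Lagrange interpolation, $P=\sum_{k<n}q_k(w)s^k$ with $q_k$ holomorphic on $X$. Multiply $\Delta_0$ by a monomial to obtain a polynomial $\tilde\Delta$ whose zero set is $\C^{d-1}\setminus X$. The quantities $|\rho_j|$, $|f'(\rho_j)|^{\pm1}$ and the right-hand side of \eqref{growth} are all at most $C_f(1+|w|)^K|\tilde\Delta|^{-K}$. The factor $C_f$ may depend on $f$, but $K$ does not. By the theorems of Riemann and Liouville, $\tilde\Delta^Kq_k$ is a polynomial of bounded degree.

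Finally, we average $P$ with $\overline{P(1/\bar w,\bar s)}$. This makes the $q_k$ real on the torus, and it preserves both the values above $w_0$ and the bound \eqref{growth} near the torus.

\textit{Step 3: Conclusion.} We let $P^0$ run through an orthonormal basis and obtain $P_1,\dots,P_n$. The matrix $\Phi^*\Phi$ is real on the torus, since the roots are symmetric under conjugation. Hence $\Phi(\xi_0')$ is unitary.

By \eqref{growth}, $\Phi$ and the roots are holomorphic and bounded by $C|\Delta_0(\xi')|^{-K}$ on the complex ball of radius $c|\Delta_0(\xi')|$ about any real $\xi'$ with $\Delta_0(\xi')\ne0$. Cauchy's estimates show that they are tame with respect to $\Delta_0$. The function $(\det\Phi)^2=\det(\Phi^T\Phi)$ is symmetric in the roots. So it is a real trigonometric polynomial divided by a power of $\Delta_0$. For large $K$, the function $\Delta=\Delta_0^K(\det\Phi)^2$ is therefore a trigonometric polynomial divisible by $\Delta_0$, with $|\Delta|\le|\Delta_0|$ and $|\Delta(\xi_0')|\ge c$. Since $|\det\Phi|^2\ge|\Delta|$, also $\Phi^{-1}$ is tame.
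\end{proof}

We write $\phi_j^T$ for the rows of $\Phi$ and $\psi_j$ for the columns of $\Phi^{-1}$. For a real root, let $\epsilon_j=\sgn f'(\rho_j)$, so that $\bar\phi_j=\epsilon_j\phi_j$. A \emph{root function} is a family $b_j=b(\rho_j)$ with $b\in\mathcal R[s]$. By Lemma~\ref{le:frame}$(i)$, $1/f'(\rho_j)$ is an example. For root functions $b$ and $\sigma$, we put
\[
[b]=\sum_jb_j\phi_j\phi_j^T,\qquad M[\sigma]=t[1]-[\sigma]=\Phi^T\diag(t-\sigma_j)\,\Phi.
\]
These matrices are real, symmetric and rational. Each pair of non-real roots contributes a block of signature zero, so
\begin{equation}\label{sigM}
\sig M[\sigma]=\sum_{\rho_j\in\R}\epsilon_j\sgn(t-\sigma_j).
\end{equation}

\begin{lemma}[Linearization]\label{le:lin}
There is an invertible rational $U$ with $M[\rho]\oplus f_*=U^*\diag(g,1_r,-1_r)\,U$.
\end{lemma}

\begin{proof}
Let $l(P)=\sum_jP(\rho_j)/f'(\rho_j)$. Then $l(s^k)=0$ for $k\le n-2$ and $l(s^{n-1})=1/f_*$. The matrix $M[\rho]$ represents the form $(P,Q)\mapsto l((t-s)PQ)$ on polynomials of degree less than $n$.

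The polynomial $H(s)=(f(t)-f(s))/(t-s)$ satisfies $l((t-s)HQ)=f(t)\,l(Q)$ and $l(H)=1$. So $H$ has square $f(t)=|1+it|^{2r}g$ and is orthogonal to all polynomials of degree at most $n-2$. On these, the Gram matrix of the monomials is anti-triangular of size $2r-1$, with anti-diagonal entries $-1/f_*$. It is therefore congruent to $\diag(-f_*,1_{r-1},-1_{r-1})$. Finally, $\diag(-f_*,f_*)$ is congruent to $\diag(1,-1)$.
\end{proof}

\subsection{Two estimates from triangularity}
We now regard the finite torus as a stack of $L$ slices $\{x_1=\mathrm{const}\}$. An operator is \emph{slicewise} if it is block diagonal with respect to them. Examples are $\chi$ and all symbols that depend only on $\xi'$. Part $(ii)$ of the next lemma is a finite-dimensional form of Matsaev's weak-type bound for Volterra operators, see \cite{GK}.

\begin{lemma}[Slicewise perturbations of $t$]\label{le:tri}
Consider the multiplier $t$ on $\C^L\otimes\mathcal X$, where $\dim\mathcal X\le L^{d-1}$.
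\begin{itemize}
\item[$(i)$] If $G$ is Hermitian and slicewise, then $\sig(t-G)\simeq-\frac2\pi\tr\arctan G$.
\item[$(ii)$] Let $\sigma,X,Y$ be slicewise, with $\Im\sigma$ semidefinite and $t-\sigma$ invertible. Then
\[
\mathfrak n\big(\tau,X(t-\sigma)^{-1}Y\big)\le L^{d-1}+C\tau^{-1}\big(\|X\|_2^2+\|Y\|_2^2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $t=i(1-S)(1+S)^{-1}$, where $S$ is the cyclic shift in $x_1$ times a phase. Deleting the entry that closes the cycle gives a strictly triangular contraction $S_0$. The matrix $t_0=i(1-S_0)(1+S_0)^{-1}$ is triangular with diagonal $i$. It satisfies $\Im t_0\ge0$ and $\rank(t-t_0)\le L^{d-1}$.

For $(i)$, apply \eqref{rank} to $\varepsilon-i(t-G)$ and $\varepsilon-i(t_0-G)$, and let $\varepsilon\downarrow0$. The second matrix is block triangular, with the diagonal blocks of $1+\varepsilon+iG$.

For $(ii)$, we may assume $\Im\sigma\le0$ by passing to adjoints. Put $V=(X^*X+YY^*)/\tau$ and $Z=V^{1/2}(t_0-\sigma)^{-1}V^{1/2}$. Then $X(t_0-\sigma)^{-1}Y$ equals $\tau Z$ multiplied by contractions, so it suffices to bound $\mathfrak n(1,Z)$. Since $\Re(iZ)\ge0$ and $Z$ is block triangular,
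\[
2^{\mathfrak n(1,Z)}\le\det(1+Z^*Z)\le|\det(1+iZ)|^2=\big|\det\big(1+iV^{1/2}(i-\sigma)^{-1}V^{1/2}\big)\big|^2\le e^{2\tr V}.\qedhere
\]
\end{proof}

\subsection{Invariance under motion of the roots}
The next result is the step in which no logarithm is lost.

\begin{proposition}[Moving the roots]\label{prop:move}
There is an exponent $K_*$ with the following property. If $b=\Delta^{K_*}b'$, where $b'$ is a root function bounded by $1$ together with its derivatives up to order $d+1$, then
\[
\delta(M[\rho+b])\simeq\delta(M[\rho]).
\]
\end{proposition}

\begin{proof}
\textit{Step 1: Set-up.} The projections $\psi_j\phi_j^T$ sum to the identity. We group them into single-valued projections $\Pi_\alpha$ on $\{\Delta\ne0\}$. For $\alpha=(k,\epsilon)$, let $Y_\alpha$ be the open set where the $k$-th smallest real root $\rho_j$ exists and has $\epsilon_j=\epsilon$. We put $\Pi_\alpha=\psi_j\phi_j^T$ on $Y_\alpha$ and $\Pi_\alpha=0$ elsewhere, and we set $\bar\alpha=\alpha$. For $\alpha=\pm$, let $\Pi_\alpha$ be the sum over the roots with $\pm\Im\rho_j>0$, and set $\bar\alpha=\mp$. For every root function $\sigma$,
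\begin{equation}\label{orth}
\Pi_\alpha^*[\sigma]\Pi_\beta=0\qquad\text{unless }\beta=\bar\alpha.
\end{equation}

Let $q=\Delta^K$ with $K$ large, and $K_*=6K$. Then $[b]=q^4V$ with $V=q^2[b']$. By tameness, we may assume that $V$, the $q\Pi_\alpha$ and the symbols $u_\alpha$ of Step 4 have $C^{d+1}$-norm at most $\frac12$, and that $|q\psi_j|\le1$. Any symbol $u(\xi')$ satisfies
\begin{equation}\label{trace}
\|[u,\chi]\|_1\le|\partial\Omega|\sum_k|k|_1\|\hat u_k\|\le C\|u\|_{C^{d+1}}L^{d-1}.
\end{equation}

Write $M_0=M[\rho]$ and $M_1=M[\rho+b]=M_0-[b]$. On the whole finite torus, we introduce the Hermitian operators
\[
\Acal=M_0-q\chi q^2V\chi q,\qquad \Acal'=M_0-\sum_\alpha(q^2\Pi_{\bar\alpha})^*\chi V\chi(q^2\Pi_\alpha).
\]

\textit{Step 2: Decoupling.} By \eqref{comm}, $\Acal\equiv\chi M_1\chi+\chi^cM_0\chi^c$ and $M_0\equiv\chi M_0\chi+\chi^cM_0\chi^c$. Hence, with $\sig M_0$ denoting the signature of the multiplier,
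\begin{equation}\label{dec}
\sig T(M_1)-\sig T(M_0)\simeq\sig\Acal-\sig M_0.
\end{equation}

\textit{Step 3: Comparison of $\Acal$ and $\Acal'$.} By \eqref{orth} and \eqref{trace}, $\Acal'=\Acal+qEq$ with a Hermitian slicewise $E$ and $\|E\|_1\le CL^{d-1}$. Set $Z=|E|^{1/2}q$, so that $\Acal-Z^*Z\le\Acal'\le\Acal+Z^*Z$.

The operator $\mathcal G=\chi M_1^{-1}\chi+\chi^cM_0^{-1}\chi^c$ satisfies $\Acal\mathcal G\equiv1$. After a modification of rank $CL^{d-1}$, we may thus assume that $\Acal$ is invertible, and then $\Acal^{-1}\equiv\mathcal G$. Taking both Schur complements in $\left(\begin{smallmatrix}\Acal&Z^*\\Z&\mp1\end{smallmatrix}\right)$ gives the Birman--Schwinger bound
\[
|\sig(\Acal\pm Z^*Z)-\sig\Acal|\le2\,\mathfrak n(1,Z\Acal^{-1}Z^*).
\]
Commuting $q$ with $\chi$, we see that $Z\Acal^{-1}Z^*$ is, modulo $\equiv$, the sum over $j$ of
\[
|E|^{1/2}\chi\,(q\psi_j)(t-\rho_j-b_j)^{-1}(q\psi_j)^T\chi\,|E|^{1/2}
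\]
and of the analogous terms with $\chi^c$ and $b=0$. Here any labelling of the roots can be used. We split each term according to the sign of the imaginary part of the root. Lemma~\ref{le:tri}$(ii)$ then applies to each of the $4n$ pieces, with $\tau=1/(4n)$ and $\|X\|_2^2,\|Y\|_2^2\le\|E\|_1$. We conclude that $\sig\Acal\simeq\sig\Acal'$.

\textit{Step 4: The signature of $\Acal'$.} By \eqref{orth}, the forms $\Acal'$ and $M_0$ split into orthogonal blocks: the ranges of the $\Pi_{(k,\epsilon)}$, and the range of $\Pi_++\Pi_-$. The last block is the sum of two isotropic subspaces of equal dimension, so it has signature zero.

For $\alpha=(k,\epsilon)$, the range of $\Pi_\alpha$ is spanned on $Y_\alpha$ by the real vector $v=\psi_j|f'(\rho_j)|^{1/2}/\sqrt{f'(\rho_j)}$. This vector does not depend on the branch of the square root, and $v^T[\sigma]v=\epsilon\sigma_j$. We identify the block with the scalar functions whose frequencies $\xi'$ lie in $Y_\alpha$. On it, $M_0$ and $\Acal'$ become $\epsilon(t-\rho_j)$ and $\epsilon(t-G)$, where
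\[
G=\rho_j+\epsilon\,(q^2v)^*\chi V\chi(q^2v).
\]
Let $u_\alpha=i\epsilon\,(q^2v)(1+i\rho_j)^{-1}(q^2v)^*$, extended by zero outside $Y_\alpha$. Then
\[
\tr\arctan G-\tr\arctan\rho_j=\Im\tr\log(1+\chi V\chi u_\alpha)\simeq\Im\tr\big(\chi\log(1+Vu_\alpha)\big).
\]
In the last step, we expanded the logarithm and used that $\|(\chi V\chi u_\alpha)^l-\chi(Vu_\alpha)^l\|_1\le Cl2^{-l}L^{d-1}$ by \eqref{trace}. Pointwise on $Y_\alpha$, we have $\Im\tr\log(1+Vu_\alpha)=\arctan(\rho_j+b_j)-\arctan\rho_j$. Lemma~\ref{le:tri}$(i)$ now gives
\[
\E(\sig\Acal'-\sig M_0)\simeq-\frac2\pi|\Omega|\int\sum_{\rho_j\in\R}\epsilon_j\big(\arctan(\rho_j+b_j)-\arctan\rho_j\big)\,d\xi'.
\]
Since $\int\sgn(t-x)\,d\xi_1=-\frac2\pi\arctan x$, the right-hand side equals $|\Omega|\int(\sig M_1-\sig M_0)\,d\xi$ by \eqref{sigM}. Together with \eqref{dec} and Step 3, this is the assertion.
\end{proof}

\section{Proof of the main result and applications}\label{sec:proof}

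\subsection{Proof of Proposition~\ref{prop:key}}
We construct a family of symbols $H_\zeta$ that is holomorphic in the unit disc. For real $\zeta$, it has the same counting error as $g$. For $\Im\zeta>0$, it is accessible to Proposition~\ref{prop:small}. Harmonic measure then links the two regimes.

Fix an even $K_0$ such that $\mu=\Delta^{K_0}$ satisfies $\mu\|\Phi^{-1}\|^2\le1$ and $\mu\le|f_*|$. Further even exponents $K_1,K_2,K_3$ will be chosen large, in this order.

\medskip
\textit{Step 1: Separating the roots.} By Lemma~\ref{le:frame}$(iii)$, there is $v\in\R^n$ with $|v|\le n$ such that the tame root function $\vartheta_j=(v^T\phi_j)^2$ takes values at mutual distance at least $1$ at $\xi_0'$. Indeed, we can prescribe the value $\epsilon_jj$ at a real root and the values $\pm ij$ at a conjugate pair. Put
\[
\rho'=\rho+\tau\Delta^{K_1}\vartheta,\qquad\tau\in[0,1].
\]
At $\xi_0'$, the product $\prod_{j<k}(\rho_j'-\rho_k')^2$ is a polynomial in $\tau$ whose leading coefficient has modulus at least $c$. We fix $\tau$ such that the product has modulus at least $c$ there. Define
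\[
\Delta_1=\Delta^K\prod_{j<k}(\rho_j'-\rho_k')^2,
\]
with $K$ so large that $\Delta_1/\Delta$ is a trigonometric polynomial bounded by $1$. Then $\sup|\Delta_1|\ge c$. Since $\rho'$ is tame, $|\rho_j'-\rho_k'|\ge|\Delta_1|^K$ for $j\ne k$. Applied to conjugate pairs, this gives
\begin{equation}\label{gap}
|t-\rho_j'|\ge|\Delta_1|^K(1+|t|)\qquad\text{whenever }\rho_j\notin\R.
\end{equation}

Set $N_0=M[\rho]\oplus f_*$ and $N_1=M[\rho']\oplus f_*$. For large $K_1$, we have $\|N_1-N_0\|\le\mu/2$, and
\[
g_1=(1+t^2)^{-r}f_*\prod_j(t-\rho_j')
\]
is a trigonometric polynomial with $|g_1-g|\le\frac12$. Hence Lemma~\ref{le:content} applies to both pairs $(g,\Delta)$ and $(g_1,\Delta_1)$. As a function of $t$, the polynomial $g$ is bounded and Lipschitz in the strip $|\Im t|\le\frac12$. Therefore $|g|\le C\min\{1,|t-\rho_j|\}$, and likewise for $g_1$ and $\rho'$. It follows that
\begin{equation}\label{inv}
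\mu\|N_0^{-1}\|\le C/|g|,\qquad\mu\|N_1^{-1}\|\le C/|g_1|.
\end{equation}

\medskip
\textit{Step 2: A holomorphic family.} Let $\beta_j=\Delta_1^{K_3}\phi_j^T\phi_j$ and $h=\Delta_1^{K_2}/(1+t^2)$. For $|\zeta|\le1$, set
\[
M_\zeta=M[\rho']+\zeta[\beta],\qquad H_\zeta=M_\zeta(1-\zeta hM_\zeta)^{-1}\oplus\big(f_*+\zeta\Delta_1^{K_2}\big).
\]
We have $\|M_\zeta\|\le|\Delta|^{-K}(1+|t|)$ with $K$ independent of $K_2$ and $K_3$. For large exponents, it follows that $h\|M_\zeta\|\le\frac12$ and
\begin{equation}\label{close}
\|H_\zeta-N_1\|\le\mu|\Delta_1|,\qquad\|H_\zeta-N_0\|\le\mu.
\end{equation}
We claim that
\begin{align}
\delta(H_\lambda)&\simeq\delta(g)&&\text{for }\lambda\in[-1,1],\label{real}\\
\Im H_\zeta&\ge|\Delta_1|^K\Im\zeta&&\text{for }\Im\zeta>0.\label{diss}
\end{align}

For \eqref{real}, Proposition~\ref{prop:move} with $b=\tau\Delta^{K_1}\vartheta-\lambda\beta$ gives $\delta(M_\lambda)\simeq\delta(M[\rho])$. For $\lambda\ne0$, the symbol $\left(\begin{smallmatrix}M_\lambda^{-1}&1\\1&(\lambda h)^{-1}\end{smallmatrix}\right)$ is congruent to both
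\[
M_\lambda^{-1}\oplus\big((\lambda h)^{-1}-M_\lambda\big)\qquad\text{and}\qquad(M_\lambda^{-1}-\lambda h)\oplus(\lambda h)^{-1}.
\]
The second summands are definite, and an invertible Hermitian matrix is congruent to its inverse. So the first block $(M_\lambda^{-1}-\lambda h)^{-1}$ of $H_\lambda$ has the same $\delta$ as $M_\lambda$, up to $\simeq$. The second block is a positive multiple of $f_*$. By Lemmas~\ref{le:rules} and \ref{le:lin}, $\delta(H_\lambda)\simeq\delta(N_0)\simeq\delta(g)$.

For \eqref{diss}, only the first block needs an argument. With $u=(1-\zeta hM_\zeta)x$, we compute
\begin{equation}\label{imag}
\Im u^*M_\zeta(1-\zeta hM_\zeta)^{-1}u=\Im\zeta\,\big(x^*[\beta]x+h|M_\zeta x|^2\big).
\end{equation}
Split $y=\Phi x$ into the components $y'$ at real roots and $y''$ at non-real roots. A real root contributes $\Delta_1^{K_3}|\phi_j|^2|y_j|^2$ to $x^*[\beta]x$. By tameness and \eqref{gap}, for large $K_3$,
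\[
x^*[\beta]x\ge|\Delta_1|^{K_3+K}|y'|^2-|\Delta_1|^{K_3-K}|y''|^2,\qquad h|M_\zeta x|^2\ge|\Delta_1|^{K_2+K}|y''|^2,
\]
with $K$ independent of $K_2$ and $K_3$. We take $K_3>K_2+2K$. Since $|y|\ge|\Delta|^K|u|$, the bound \eqref{diss} follows from \eqref{imag}.

\medskip
\textit{Step 3: The estimate off the real axis.} For $\Im\zeta>0$, the symbol $a=-iH_\zeta$ is accretive. We show that
\begin{equation}\label{theta}
|\Theta(a)|\le C(\Im\zeta)^{-1/2}L^{d-1}.
\end{equation}
Put $a'=a+2\mu$ and $E=U^*U$, with $U$ from Lemma~\ref{le:lin}. Two applications of Lemma~\ref{le:rules}$(iv)$ give
\begin{equation}\label{three}
\Theta(a)\simeq\Theta(a'+E)-\Theta\big((2\mu)^{-1}+a^{-1}\big)-\Theta\big(E^{-1}+a'^{-1}\big).
\end{equation}
We estimate $\kappa$ for each of these three symbols. By \eqref{close}, $a'=-iN_0+b$ with $\Re b\ge\mu$ and $\|b\|\le3\mu$.

\textit{Step 3a.} Since $|u^*N_0u|\le Cu^*Eu$, we have $\kappa(a'+E)\le C$.

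\textit{Step 3b.} The second symbol has $\kappa\le2\mu\|a^{-1}\|$. By \eqref{diss}, this is at most $|\Delta_1|^{-K}/\Im\zeta$. If $|g_1|\ge C|\Delta_1|$, then \eqref{inv} and \eqref{close} give $\|a^{-1}\|\le2\|N_1^{-1}\|$, and the bound $C/|g_1|$ follows. Altogether,
\[
\kappa\big((2\mu)^{-1}+a^{-1}\big)\le C(\Im\zeta)^{-1}\max\{|g_1|,|\Delta_1|\}^{-K}.
\]

\textit{Step 3c.} For $x=a'u$, a direct computation shows that
\[
x^*a'^{-1}x-x^*(-iN_0)^{-1}x=u^*bu-(bu)^*(-iN_0)^{-1}bu.
\]
By \eqref{inv}, the right-hand side has modulus at most $C|g|^{-1}\mu|u|^2$. Moreover, $\mu|u|^2\le\Re x^*a'^{-1}x$, and $|x^*N_0^{-1}x|\le C|g|^{-1}x^*E^{-1}x$ by Lemma~\ref{le:lin}. Hence $\kappa(E^{-1}+a'^{-1})\le C/|g|$.

If $|g|\le c|\Delta|$ with $c$ small, then $|g(\pi,\xi')-g(\xi)|\ge c|\Delta|$ by Lemma~\ref{le:frame}$(i)$, and so $|t|\le C/|\Delta|$. In this case, we use instead $\kappa(E^{-1}+a'^{-1})\le\kappa(a')\le(1+|t|)|\Delta|^{-K}$. Altogether,
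\[
\kappa\big(E^{-1}+a'^{-1}\big)\le C\max\{|g|,|\Delta|\}^{-K}.
\]

By Lemma~\ref{le:content}, all three symbols in \eqref{three} satisfy the hypothesis of Proposition~\ref{prop:small}, with a fixed $\gamma$ and $\Lambda_0=1/\Im\zeta$. This proves \eqref{theta}.

\medskip
\textit{Step 4: Harmonic measure.} Let $\omega$ be the harmonic measure of the upper half of the unit disc at the point $i/2$, and let $\Gamma$ be the upper semicircle. For almost every $\theta$, the function $\zeta\mapsto\argdet T(-iH_\zeta)$ is bounded and harmonic in the half-disc, and continuous up to $\Gamma$. At all but finitely many $\lambda\in[-1,1]$, it has the boundary value $-\frac\pi2\sig T(H_\lambda)$. The same holds for $\argdet(-iH_\zeta(\xi))$ at almost every $\xi$. By Fubini's theorem,
\[
\Theta(-iH_{i/2})=-\frac\pi2\int_{[-1,1]}\delta(H_\lambda)\,d\omega(\lambda)+\int_\Gamma\Theta(-iH_\zeta)\,d\omega(\zeta).
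\]
On $\Gamma$, the measure $\omega$ is dominated by the harmonic measure of the full disc, so it has bounded density. Thus \eqref{theta} bounds the left-hand side and the last integral by $CL^{d-1}$. In view of \eqref{real}, we get $\omega([-1,1])\,|\delta(g)|\le CL^{d-1}$. This proves Proposition~\ref{prop:key}, and with it Theorem~\ref{th:main}.\qed

\subsection{Consequences and optimality}
We close with three statements that use the uniformity in the energy and in the coefficients.

\begin{corollary}[Rates, trace formula and pencils]\label{cor}
Let $B$ and $\Omega\ne\emptyset$ be as in Theorem~\ref{th:main}.
\begin{itemize}
\item[$(i)$] Let $W$ be a Hermitian matrix supported on the sites within distance $R$ of $\partial\Omega$. Then the counting function of $T_\Omega(B)+W$, divided by $|\Omega|$, differs from $\nu$ by at most $C|\partial\Omega|/|\Omega|$ in the supremum norm.
\item[$(ii)$] For every $\varphi:\R\to\R$ of bounded variation,
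\[
\Big|\tr\varphi(T_\Omega(B))-|\Omega|\int\tr\varphi(B(\xi))\,d\xi\Big|\le C|\partial\Omega|\operatorname{Var}\varphi.
\]
\item[$(iii)$] Let $A$ be an $m\times m$ trigonometric polynomial of degree at most $R$ that is positive definite almost everywhere. Then \eqref{main} also holds for the eigenvalue problem $T_\Omega(B)u=\lambda T_\Omega(A)u$, with $\nu$ defined by the eigenvalues of $A(\xi)^{-1}B(\xi)$.
\end{itemize}
\end{corollary}

\begin{proof}
For $(i)$, note that $\rank W\le C|\partial\Omega|$. For $(ii)$, the two spectral measures have the same mass, and by Theorem~\ref{th:main} they differ by at most $C|\partial\Omega|$ on every open or closed half-line. Write $\varphi$ as a difference of monotone functions and integrate over their level sets. For $(iii)$, apply Theorem~\ref{th:main} to the symbol $B-\lambda A$ at energy zero.
\end{proof}

\begin{remark}\label{rem:sharp}
a) The order of the error in \eqref{main} is optimal. For $B(\xi)=2\cos\xi_1$ and a cube of odd side $s$, zero is an eigenvalue of multiplicity $s^{d-1}$, whereas $\nu$ is continuous. So the left-hand side of \eqref{main} is at least $|\partial\Omega|/(4d)$.

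b) The proof gives no useful information on the growth of $C$ with $m$ and $R$. It also relies on the finite range through \eqref{comm}, and we make no claim for long-range or continuum periodic operators.
\end{remark}

\end{document}
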